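\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}^{2}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Non-uniqueness in LlogL for the stirred 2D Euler equations under the enstrophy measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Da Prato, Flandoli and R\"ockner constructed LlogL solutions of the continuity equation associated with the 2D Euler equations under the enstrophy measure. We prove that uniqueness fails, even for bounded densities, when a suitable arbitrarily small deterministic field is added to the velocity. The field is smooth except at one point of space-time and belongs to $L^1_tW^{1,p}_x$ for every finite $p$. White noise solutions still exist, but none of them is determined by its initial condition, so there is no flow. Uniqueness without the added field remains open.
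\end{abstract}

\section{Introduction}

Let $\T=\mathbb{R}^2/\mathbb{Z}^2$, identified with $[-\frac12,\frac12)^2$. This paper concerns the vorticity equation
\begin{equation}
\partial_t\omega+(u+v)\cdot\nabla\omega=0,\qquad u=K\ast\omega. \label{Euler}
\end{equation}
Here $K=(-\partial_2G,\partial_1G)$ is the Biot--Savart kernel. The Green function $G$ is even in each coordinate and differs from $\frac1{2\pi}\log|x|$ by a smooth function near the origin. The \emph{stirring field} $v\in L^\infty(0,T;L^2(\T))$ is prescribed, deterministic and divergence free. For $v=0$ we have the Euler equations. In general, (\ref{Euler}) describes an ideal fluid subject to the force $-\omega v^\perp$, or barotropic flow over the topography $-\operatorname{curl}v$.

Fix $\delta>0$ and set $B=H^{-1-\delta}(\T)$. The enstrophy measure $\mu$ is the law on $B$ of the white noise of $L^2(\T)$. We write $I_1(\phi)=\langle\omega,\phi\rangle$, $I_2$, $I_3$ for the multiple Wiener integrals on $(B,\mu)$. They are extended linearly to complex kernels, and kernels are symmetrized when necessary. Following \cite{Flandoli,DFR}, the drift of (\ref{Euler}) is defined on smooth functions $\phi$ by
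\[
\langle b_v(t,\omega),\phi\rangle=I_2(H_\phi)+I_1(v_t\cdot\nabla\phi),\qquad
H_\phi(x,y)=\tfrac12K(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y)).
\]
It is a sum of first and second chaoses, hence exponentially integrable, uniformly in $t$. We write $b$ for $b_0$.

\begin{definition}\label{def sol}
A white noise solution of (\ref{Euler}) is a $B$-valued process $(\omega_t)_{t\in[0,T]}$, on some probability space, with continuous Fourier coefficients and the following two properties. There is a constant $A$ such that $\operatorname{Law}(\omega_t)\le A\mu$ for all $t$. For every trigonometric polynomial $\phi$, almost surely,
\begin{equation}
\langle\omega_t,\phi\rangle=\langle\omega_0,\phi\rangle+\int_0^t\langle b_v(s,\omega_s),\phi\rangle\,ds,\qquad t\in[0,T]. \label{weak}
\end{equation}
\end{definition}

For $v=0$, such solutions were constructed by Albeverio and Cruzeiro \cite{AC} from Galerkin approximations and by Flandoli \cite{Flandoli} from point vortices. Both proofs use compactness, and they do not tell whether $\omega_t$ is a function of $\omega_0$. In the theory of DiPerna and Lions \cite{DL}, and in its Wiener space version \cite{AF}, this kind of question is settled through the continuity equation
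\begin{equation}
\int_0^T\!\!\int_B\big(\partial_tF+\langle b_v,DF\rangle\big)\rho_t\,d\mu\,dt=-\int_BF(0,\cdot)\rho_0\,d\mu. \label{cont}
\end{equation}
The test functions are finite sums of products $F=g(t)f(\langle\omega,\phi_1\rangle,\dots,\langle\omega,\phi_n\rangle)$, with $\phi_j$ smooth, $f\in C^1_b$, $g\in C^1$ and $g(T)=0$. For such a product, $\langle b_v,DF\rangle=g\sum_j\partial_jf\,\langle b_v,\phi_j\rangle$.

\begin{definition}
A solution of class LlogL with initial density $\rho_0$ is a measurable function $\rho:[0,T]\times B\to[0,\infty)$ which satisfies (\ref{cont}) for all these $F$ and has $\sup_t\int_B\rho_t\log\rho_t\,d\mu<\infty$.
\end{definition}

Da Prato, Flandoli and R\"ockner \cite{DFR} proved existence in this class for $v=0$. Uniqueness is closely related to the old problem of essential self-adjointness of the Liouville operator; see \cite{AlbFer,GP}, and \cite{Grotto} for finitely many point vortices. Outside the white noise setting, non-uniqueness of individual Euler solutions with $L^p$ vorticity was proved with a force by Vishik \cite{Vishik}, and recently without force in \cite{Choi,Coic,Hou}. On the other hand, Baire generic data in $L^2$ are well posed \cite{Galeati}. None of these results on $L^p$ vorticity concerns a set of positive $\mu$-measure.

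Our result gives a negative answer to the uniqueness question for an arbitrarily small stirring field. The failure occurs for almost every initial condition and in every solution.

\begin{theorem}\label{main}
Let $T,r_0>0$ and write $r=t+|x|$. There is a deterministic divergence free field $v$, of class $C^\infty$ on $([0,T]\times\T)\setminus\{(0,0)\}$ and vanishing for $r\ge r_0$, such that
\begin{equation}
|v|+r|\nabla v|\le C_\epsilon r^{-\epsilon}\qquad\text{for every }\epsilon>0, \label{size}
\end{equation}
with $C_\epsilon$ independent of $r_0$, and for which the following hold.

i) There is a white noise solution with law $\mu$ at every time.

ii) For every white noise solution and every $t\in(0,T]$, the conditional law of $(\omega_s)_{s\le t}$ given $\omega_0$ almost surely has no atoms.

iii) Let $\rho_0$ be any probability density with $\int\rho_0\log\rho_0\,d\mu<\infty$, and let $t\in(0,T]$. Then (\ref{cont}) has a continuum of solutions of class LlogL, pairwise distinct in $L^1([0,t]\times B)$. If $\rho_0$ is bounded, they are bounded by $2\|\rho_0\|_\infty$.
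\end{theorem}

By (ii), there is no flow preserving $\mu$, and no flow with bounded compression. Moreover, no approximation by functions of $\omega_0$, such as the Galerkin scheme, can converge in probability to a white noise solution. This is a rigorous instance of the loss of predictability described by Lorenz \cite{Lorenz}, in which uncertainty arrives from infinitely small scales in finite time.

\begin{remark}
By (\ref{size}), $v\in L^q_tW^{1,p}_x$ whenever $1/q+2/p>1$, and its norm tends to zero with $r_0$. This includes $L^1_tW^{1,p}_x$ for all $p<\infty$, $L^q_tH^1_x$ for all $q<\infty$, and $L^\infty_tW^{1,p}_x$ for all $p<2$. By comparison, $u$ is not even a function. In particular $v$ is in the DiPerna--Lions class, unlike the fields of Aizenman \cite{Aiz} and Depauw \cite{Depauw}. Transport of white noise by $v$ alone is deterministic (Remark \ref{linear}), so the randomness is produced by the Euler nonlinearity.
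\end{remark}

\begin{remark}
Theorem \ref{main} does not decide the case $v=0$, which to our knowledge is still open. We do not claim that the discrepancy between solutions on a fixed Fourier mode stays bounded below as $r_0\to0$.
\end{remark}

The difficulty is that no stability estimate for (\ref{Euler}) is available at this regularity, so we cannot linearize around a solution. We use only (\ref{weak}) and the bound on the one-time laws. A reflection of the plane reverses the Euler dynamics. The field $v$ rapidly reflects a small square back and forth, so that the nonlinear effects cancel, but it treats one tiny disc differently. The interaction that survives rotates a Gaussian mode of size $\ell_j$ by an angle proportional to a mode of size $\ell_{j+1}\ll\ell_j$. Infinitely many such stages fit in a finite time.

The cancellation is the idea of the spin echo \cite{Hahn}. A chain of phases accumulating at time zero is the idea of Tsirelson's equation without strong solutions \cite{Tsirelson}. The approximation of permutations of cells by incompressible flows is classical \cite{Shn,BG}, and we prove the quantitative version that we need.

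\section{Properties of $\langle b(\omega),\phi\rangle$}

A \emph{kernel} is an $L^2$ function $k$ on $\T$ or on $\T\times\T$. Its $L^2$ norm is $\|k\|$, and $I(k)$ stands for $I_1(k)$ or $I_2(k)$ accordingly. Compositions, projections and mollifications act on each variable of a kernel, and in two variables $v\cdot\nabla k=v(x)\cdot\nabla_xk+v(y)\cdot\nabla_yk$. Let $e_m(x)=e^{2\pi im\cdot x}$, and let $\pi_N$ be the projection onto the modes $|m|_\infty\le N$. For $N\ge2$ put
\[
\|k\|_N=\|k\|+N^{-3}\|\nabla^3k\|.
\]
Given a white noise solution, write $J_t(k)=I(k)(\omega_t)$. Then
\begin{equation}
\|J_t(k)\|_{L^2(\PP)}\le\sqrt{2A}\,\|k\|. \label{iso}
\end{equation}
Constants $C$ in estimates on a solution may depend on $A$. The fields that we construct do not.

\begin{lemma}\label{lemma H}
For smooth $\phi$ and $N,N'\ge2$,
\[
\|H_\phi\|\le CN\log N\,\|\phi\|_N,\qquad
\|H_\phi-\pi_{N'}H_\phi\|\le C\frac{N^2\log N}{N'}\|\phi\|_N .
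\]
\end{lemma}

\begin{proof}
The Fourier series of $K$ gives
\[
H_{e_m}=\sum_{p+q=m}c(p,q)\,e_p\otimes e_q,\qquad
c(p,q)=\tfrac12\,q^\perp\cdot p\,\big(|p|^{-2}-|q|^{-2}\big),
\]
with $c=0$ if $p=0$ or $q=0$. Since $|q^\perp\cdot p|\le|m|\min(|p|,|q|)$, we have $|c|\le|m|/\min(|p|,|q|)$. If $\max(|p|,|q|)\ge2|m|$, we also have $|c|\le C|m|^2/\max(|p|,|q|)^2$. Hence, with $w(m)=|m|\log^{1/2}(2+|m|)$,
\begin{equation}
\|H_{e_m}\|\le Cw(m),\qquad\|H_{e_m}-\pi_{N'}H_{e_m}\|\le C|m|w(m)/N'. \label{Hm}
\end{equation}
Different $m$ have disjoint Fourier supports. To conclude, note that both $w(m)$ and $|m|w(m)/N$ are at most $CN\log N\,(1+|m|^3/N^3)$.
\end{proof}

In particular, (\ref{weak}) extends to all smooth $\phi$.

We recall from \cite[Section 3.1]{DFR} that the Galerkin field $b_N(\omega)=-\pi_N((K\ast\pi_N\omega)\cdot\nabla\pi_N\omega)$ has zero divergence and satisfies $\langle\omega,b_N(\omega)\rangle=0$. Thus it preserves $\mu$. For a trigonometric polynomial $\phi$ and large $N$ we have $\langle b_N,\phi\rangle=I_2(\pi_NH_\phi)$; there is no trace term because $c(p,-p)=0$. Set $LF=\langle b,DF\rangle$. Letting $N\to\infty$, we obtain
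\begin{equation}
\int_BLF\,d\mu=0\quad\text{for every polynomial $F$ in finitely many Fourier coefficients.} \label{inv}
\end{equation}

The next lemma says that, over short times, every solution is transported by $v$ alone.

\begin{lemma}\label{lemma slow}
Let $v$ be smooth on $[s,t]\times\T$, and let $k_\tau$ be smooth kernels with $\partial_\tau k+v\cdot\nabla k=0$ on $[s,t]$. For every white noise solution and every $N\ge2$,
\[
\|J_t(k_t)-J_s(k_s)\|_{L^2(\PP)}\le C(t-s)N\log N\sup_\tau\|k_\tau\|_N .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1}: We show that, for trigonometric polynomials $k$,
\begin{equation}
\|LI(k)\|_{L^2(\mu)}\le CN\log N\,\|k\|_N. \label{L}
\end{equation}
In one variable this is Lemma \ref{lemma H}. In two variables take $k$ symmetric and write $k=\sum_qk_q\otimes e_q$. Then $LI_2(k)=2\sum_qI_2(H_{k_q})I_1(e_q)$, which has components only in the third and first chaoses.

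The third chaos component is $2I_3(\sum_qH_{k_q}\otimes e_q)$. By (\ref{Hm}), its squared norm is at most $C\sum_{p,q}w(p)^2|\widehat k(p,q)|^2$. For the first chaos component, (\ref{inv}) and (\ref{Hm}) give
\[
\Big|\int LI_2(k)\,I_1(e_m)\,d\mu\Big|^2=\Big|\int I_2(k)I_2(H_{e_m})\,d\mu\Big|^2\le Cw(m)^2\sum_{p+q=-m}|\widehat k(p,q)|^2 .
\]
Since $w(p+q)\le C(w(p)+w(q))$, the sum over $m$ has the same bound. This proves (\ref{L}).

\textbf{Step 2}: For time dependent trigonometric polynomials, (\ref{weak}) and the product rule give
\[
J_t(k_t)-J_s(k_s)=\int_s^t\big[J_\tau(\partial_\tau k+v\cdot\nabla k)+(LI(k_\tau))(\omega_\tau)\big]d\tau .
\]
No constant arises from the transport terms, because $\int v\cdot\nabla(\phi\psi)\,dx=0$. Apply this identity to $\pi_{N'}k_\tau$ and let $N'\to\infty$, using (\ref{iso}) and (\ref{L}).
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Approximate problem and existence}\label{sec exist}

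Part (i) holds for every stirring field, by the argument of \cite{AC}. Consider
\[
\frac{d\omega^N}{dt}=b_N(\omega^N)-\pi_N(v_t\cdot\nabla\pi_N\omega^N),\qquad\operatorname{Law}(\omega_0^N)=\mu,
\]
in which the high modes stay constant. The last term is linear and skew-symmetric on the range of $\pi_N$. Thus the flow is global and preserves $\mu$.

For a trigonometric polynomial $\phi$ and large $N$, the derivative of $\langle\omega^N_t,\phi\rangle$ is $\beta_N(t,\omega_t^N)$, where
\[
\beta_N=I_2(\pi_NH_\phi)+I_1(\pi_N(v_t\cdot\nabla\phi))\longrightarrow\langle b_v,\phi\rangle\quad\text{in }L^2(dt\otimes\mu).
\]
Hence each Fourier coefficient is bounded in $L^2(\PP;H^1(0,T))$, and the laws are tight on $C([0,T];\mathbb{C}^{\mathbb{Z}^2})$. A limit point $\omega$ has law $\mu$ at every time.

For fixed $N'$, the function $\beta_{N'}$ is a polynomial in finitely many Fourier coefficients, with coefficients bounded in time. Passing to the limit in $N$ therefore gives
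\[
\E\Big|\langle\omega_t-\omega_0,\phi\rangle-\int_0^t\beta_{N'}(s,\omega_s)ds\Big|\le\sqrt T\,\|\langle b_v,\phi\rangle-\beta_{N'}\|_{L^2(dt\otimes\mu)} .
\]
Letting $N'\to\infty$ yields (\ref{weak}).

\subsection{A chain of Gaussian phases}

We first study the recursion that the fluid will be made to follow. Let $j<n$, and let $Z_j,\dots,Z_{n-1}$ be complex random variables whose real and imaginary parts are all independent standard Gaussians. Given $a>0$, define
\begin{equation}
\Psi_{n,n}(y)=y,\qquad\Psi_{l,n}(y)=\im\big(e^{ia\Psi_{l+1,n}(y)}Z_l\big),\quad j\le l<n. \label{chain}
\end{equation}

\begin{lemma}\label{lemma chain}
There are absolute constants $a$ and $C$ with the following property. If $Y,Y'$ are standard Gaussians, independent of each other and of the $Z_l$, then
\[
\PP\big(|\Psi_{j,n}(Y)-\Psi_{j,n}(Y')|\le s\big)\le C\sqrt s\qquad\text{for all }s>0,\ j<n.
\]
\end{lemma}

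\begin{proof}
For $\lambda>0$, the law of $\lambda Y$ modulo $2\pi$ has density at most $C(1+\lambda^{-1})$. Consequently, for some $C_1\ge1$,
\[
\E|e^{i\lambda Y}-1|^{-1/2}\le C_1(1+\lambda^{-1/2}).
\]
Let $D_l=\Psi_{l,n}(Y)-\Psi_{l,n}(Y')$. For $l<n$, conditionally on $Y,Y',Z_{l+1},\dots,Z_{n-1}$, it is a centered Gaussian with standard deviation $s_l=|e^{iaD_{l+1}}-1|$. Also, $D_n$ is a centered Gaussian with standard deviation $s_n=\sqrt2$. Hence $m_l=\E s_l^{-1/2}$ satisfies
\[
m_l\le C_1(1+a^{-1/2}m_{l+1}).
\]
With $a=4C_1^2$ we get $m_l\le2C_1$ for all $l$. Finally, $\PP(|D_j|\le s)\le\E\min(1,s/s_j)\le\sqrt s\,m_j$.
\end{proof}

This value of $a$ is fixed from now on.

\subsection{Permutations of cells}

Let $1/h$ be an even integer. The \emph{cells} are the squares of the grid $h\mathbb{Z}^2$, and $P_h$ is the operator of averaging on cells. Thus $\|k-P_hk\|\le Ch\|\nabla k\|$. Let $Q\subset(-\frac12,\frac12)^2$ be a square made of at least four cells. A \emph{cell map} of $Q$ is a measure preserving bijection of $\T$, modulo null sets, which sends cells onto cells and is the identity outside $Q$.

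Given a field $V$ on $(0,\theta)\times\T$, we say that $V$ is \emph{applied at time} $s$ if $v(s+\cdot)=V$ on $(0,\theta)$.

\begin{lemma}\label{lemma perm}
There is an absolute constant $C_0\ge1$ with the following property. Let $S\ge2+\log(1/h)$, let $Q$ contain at most $S^2$ cells, and let $g$ be a cell map of $Q$. Put $\theta=hS^{-C_0}$. Then there is a divergence free $V\in C_c^\infty((0,\theta)\times\operatorname{int}Q)$, with $|V|+h|\nabla V|\le S^{2C_0}$, such that, if $V$ is applied at time $s$,
\[
\|J_{s+\theta}(k)-J_s(k\circ g)\|_{L^2(\PP)}\le C\big(S^{-1}\|k\|+\|k-P_hk\|\big)
\]
for every white noise solution and every kernel $k$.
\end{lemma}

\begin{proof}
\textbf{Step 1}: By (\ref{iso}) we may assume $k=P_hk$. Then only the permutation of cells induced by $g$ matters. Order the cells along a path through adjacent cells. By sorting, the permutation is a product of $n_0$ transpositions of adjacent cells, with $1\le n_0\le S^4$. It is therefore enough to realize one transposition, in time $\theta/n_0$, with error $CS^{-5}\|k\|$.

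\textbf{Step 2}: Take affine coordinates $z$ in which the two cells form $(-1,1)^2$. The map $z\mapsto-z$ exchanges them. Let $m=2\lceil S^{10}\rceil$ and $q(z)=(z_1^m+z_2^m)^{2/m}$. Let $\vartheta(z)$ be the area of the sector of $\{q\le1\}$ between the positive $z_1$ axis and the ray through $z$, taken modulo the area $\Theta$ of $\{q\le1\}$. Since $q$ is homogeneous of degree two, the flow of $\nabla^\perp q$ is $\dot q=0$, $\dot\vartheta=1$.

Choose a smooth cutoff $\psi$, supported in $(1/m,1)$ and equal to one on $[2/m,1-1/m]$, with derivatives of order $l$ bounded by $C_lm^l$. The divergence free field $\psi(q)\nabla^\perp q$ has flow
\[
(q,\vartheta)\mapsto(q,\vartheta+t\psi(q)).
\]
At time $\Theta/2$ this is $z\mapsto-z$ outside a set of area $C/m$.

By homogeneity, on $\{1/m\le q\le1\}$ the coordinates $(q,\vartheta)$ and their inverse have derivatives up to order three bounded by a fixed power of $m$. The same is then true of the flow for $|t|\le\Theta/2$. Return to the original coordinates and reparametrize time smoothly, so that the motion takes place inside an interval of length $\theta/n_0$. The resulting field satisfies $|V|+h|\nabla V|\le m^CS^4h/\theta$, which is at most $S^{2C_0}$ if $C_0$ is large.

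\textbf{Step 3}: Let $\Phi_\tau$ be the flow from time $\tau$ to the end of this interval. Let $\Phi$ be the flow over the whole interval, and $g'$ the transposition. Let $k^*$ be a mollification of $k$ at scale $h/m$. Since $k$ is constant on cells,
\[
\|k^*-k\|+\|k\circ\Phi-k\circ g'\|\le Cm^{-1/2}\|k\|\le CS^{-5}\|k\|.
\]
In one variable this holds because each error is confined to a fraction $C/m$ of the cells concerned. These are bounds in operator norm on the range of $P_h$, so they pass to two variables by tensorization.

By Step 2, $\|k^*\circ\Phi_\tau\|_N\le C\|k\|$ with $N=m^C/h$. Lemma \ref{lemma slow}, applied to $k^*\circ\Phi_\tau$, gives a further error $C\theta N\log N\,\|k\|$. Since $\log(1/h)\le S$, this is at most $CS^{-5}\|k\|$ if $C_0$ is large.
\end{proof}

When this field is applied, we say that we \emph{perform} $g$.

\subsection{Coupling of two scales}

To a disc with center $x^0$ and radius $\ell$ we associate its \emph{mode}
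\[
\zeta(x)=c\,\ell^{-2}\big((x_1-x_1^0)+i(x_2-x_2^0)\big)1_{\{|x-x^0|<\ell\}},\qquad c=2/\sqrt\pi .
\]
Its real and imaginary parts are orthonormal. For $M\ge2$, a cutoff at distance $M^{-4}\ell$ from the boundary gives a smooth function $\zeta^*$, supported in the disc, with
\begin{equation}
\|\zeta^*-\zeta\|\le CM^{-2},\qquad\|\zeta^*\|_{M^4/\ell}\le C. \label{cut}
\end{equation}
The next lemma is the main step. What matters is that its cost is polynomial in the ratio $M$ of the two scales. The exponents are not optimized.

\begin{lemma}\label{lemma gate}
There are absolute constants $M_0,C_2$ with the following property. Let $M\ge M_0$ and $e^{-M}\le\ell\le M^{-11}$, and put $R=M^{10}\ell$. Let $\zeta,\zeta'$ be the modes of two disjoint discs in $[-R,R]^2$, of radii $\ell$ and $\ell'=\ell/M$. Then there are $T_*\le\ell M^{-23}$ and a divergence free $V\in C_c^\infty((0,T_*)\times(-2R,2R)^2)$, with $|V|+\ell|\nabla V|\le M^{C_2}$, such that, if $V$ is applied at time $s$, every white noise solution satisfies
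\[
\E\big|J_{s+T_*}(\zeta)-e^{iaJ_s(\im\zeta')}J_s(\zeta)\big|\le CM^{-2}.
\]
\end{lemma}

\begin{proof}
Set
\[
d=M^2\ell,\quad\eta=\frac{2\lceil M^{30}\rceil}{\ell},\quad\gamma=\frac{\ell'^2}{c\pi d^2}=\frac{M^{-6}}{c\pi},\quad n=\lceil M^{25}\rceil,\quad\tau=\frac a{n\gamma\eta}.
\]
Choose $h\in[\frac12M^{-60}\ell,M^{-60}\ell]$ with $1/h$ an even integer. Let $Q$ be the smallest square of cells containing $[-R,R]^2$. We use Lemma \ref{lemma perm} with $S=M^{71}$. Note that
\begin{equation}
h\eta\le CM^{-30},\qquad\tau\eta\le CM^{-19},\qquad n\tau\le C\ell M^{-24}. \label{par}
\end{equation}
Every frequency $N$ used below has $\log N\le CM$.

\textbf{Step 1}: \emph{Rearrangement of the modes.} Define
\[
f_0(x)=c\,\ell^{-1}(x_2/\ell)^{1/2}1_{[0,\pi\ell]\times[0,\ell]}(x),\qquad
\chi(y)=c\,\ell'^{-2}y_2\,1_\Delta(y),
\]
where $\Delta$ is the disc with center $(d,0)$ and radius $\ell'$. Let $f$ be a mollification of $f_0$ at scale $M^{-4}\ell$, and put $\phi=fe^{i\eta x_1}$. Then $\phi$ is supported in $\{|x|\le5\ell\}$, and
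\[
\|f-f_0\|\le CM^{-2},\qquad\|\nabla f\|\le CM^4/\ell,\qquad\|\phi\|_\eta\le C.
\]
By (\ref{cut}), there is $\chi^*\in C_c^\infty(\Delta)$ with $\|\chi^*-\chi\|\le CM^{-2}$ and $\|\chi^*\|_{M^5/\ell}\le C$.

Since $\eta\pi\ell\in2\pi\mathbb{Z}$, the function $f_0e^{i\eta x_1}$ is uniformly distributed in $\{|z|\le c/\ell\}$ on its support, which has area $\pi\ell^2$. The same is true of $\zeta$. Hence the $\mathbb{C}\times\mathbb{R}$-valued functions
\[
\alpha=(\zeta,\im\zeta'),\qquad\beta=(f_0e^{i\eta x_1},\chi)
\]
have the same distribution on $Q$. By the smooth approximations above, each is within $CM^{-2}$ of its cell average in $L^2$.

The images of Lebesgue measure on $Q$ under $P_h\alpha$ and $P_h\beta$ are therefore within $CM^{-2}$ in the quadratic Wasserstein distance. Each is a sum of atoms of equal mass, one for each cell. By Birkhoff's theorem on doubly stochastic matrices, some optimal coupling is a permutation. Thus there is a cell map $g_0$ with
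\begin{equation}
\|\phi\circ g_0-\zeta\|+\|\chi^*\circ g_0-\im\zeta'\|\le CM^{-2}. \label{load}
\end{equation}

\textbf{Step 2}: \emph{The field.} Let $\sigma(x_1,x_2)=(-x_1,x_2)$. Let $\Delta'$ be the union of the cells which meet $\Delta$. Put $\kappa(y)=(y_1,-y_2)$ on $\Delta'$ and $\kappa(y)=y$ elsewhere. Define the cell map $g$ by $g=\sigma\kappa$ on $Q$ and $g=\mathrm{id}$ outside $Q$.

A \emph{cycle} consists of four operations: wait for a time $\tau$ with $v=0$; perform $g$; wait for a time $\tau$; perform $g^{-1}$. The field $V$ performs $g_0$, then runs $n$ cycles, then performs $g_0^{-1}$. Its duration is $T_*=2n\tau+(2n+2)\theta$, which is at most $\ell M^{-23}$ for large $M$. The bound on $V$ follows from Lemma \ref{lemma perm}.

\textbf{Step 3}: \emph{The cancellation.} Let $\widetilde\phi=\phi\circ g^{-1}=\phi\circ\sigma$. We claim that
\begin{equation}
\big\|I_2(H_\phi+H_{\widetilde\phi}\circ g)-i\eta\gamma\,I_1(\phi)I_1(\chi)\big\|_{L^2(\mu)}\le C\eta M^{-8}. \label{echo}
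\end{equation}
The kernel $H_\phi$ is the symmetrization of $K(x-y)\cdot\nabla\phi(x)$. We have $K(\sigma z)=-\sigma K(z)$, and $g=\sigma$ on the support of $\phi$. Hence
\[
K(gx-gy)\cdot(\nabla\widetilde\phi)(gx)=-K(x-\sigma gy)\cdot\nabla\phi(x).
\]
It follows that $H_\phi+H_{\widetilde\phi}\circ g$ is the symmetrization of
\[
W(x,y)\cdot\nabla\phi(x),\qquad W(x,y)=K(x-y)-K(x-\sigma gy).
\]
Fix $|x|\le5\ell$. There are three regions for $y$.

If $y\in Q\setminus\Delta'$, then $\sigma gy=y$ and $W=0$.

If $y\notin Q$, then $\sigma gy=\sigma y$. Since $K_1$ is even in its first coordinate,
\[
|W_1|=|K_1(x-y)-K_1(\sigma x-y)|\le C\ell/|y|^2 .
\]
The $L^2(dy)$ norm of $W_1$ on this region is thus at most $C\ell/R=CM^{-10}$. Also $|W_2|\le C/|y|$, whose norm on this region is at most $CM$.

If $y\in\Delta'$, then $\sigma gy=(y_1,-y_2)$. On the segment joining these two points,
\[
\partial_{y_2}K_1(x-y)=\frac{1+O(M^{-2})}{2\pi d^2},\qquad\partial_{y_2}K_2(x-y)=O(d^{-2}).
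\]
Thus $W_1=(1+O(M^{-2}))\,y_2/(\pi d^2)$ and $|W_2|\le C|y_2|/d^2$. On $\Delta$ we have $y_2/(\pi d^2)=\gamma\chi(y)$, and $\Delta'\setminus\Delta$ has area at most $Ch\ell'$.

Altogether, uniformly for $|x|\le5\ell$,
\[
\|W_1(x,\cdot)-\gamma\chi\|\le CM^{-8},\qquad\|W(x,\cdot)\|\le CM.
\]
Since $W\cdot\nabla\phi=i\eta W_1\phi+e^{i\eta x_1}W\cdot\nabla f$, we obtain
\[
\|W\cdot\nabla\phi-i\eta\gamma\,\phi\otimes\chi\|\le C\eta M^{-8}+CM^5/\ell\le C\eta M^{-8}.
\]
The supports of $\phi$ and $\chi$ are disjoint, so $I_2(\phi\otimes\chi)=I_1(\phi)I_1(\chi)$. This proves (\ref{echo}).

\textbf{Step 4}: \emph{The small mode is almost constant.} Put $Y=J_s(\im\zeta')$. During the first waiting interval of each cycle we follow the kernel $\chi^*$, and during the second we follow $\chi^*\circ g^{-1}$. Both are smooth and have the same bounds, because $g$ is an isometry on $\Delta'$.

By Lemma \ref{lemma slow}, the total change during all waiting intervals is at most $Cn\tau M^6/\ell\le CM^{-18}$ in $L^2(\PP)$. By Lemma \ref{lemma perm}, the total error from the cell maps is at most $Cn(S^{-1}+hM^5/\ell)\le CM^{-30}$. Together with (\ref{load}), this gives
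\begin{equation}
\|J_t(\chi)-Y\|_{L^2(\PP)}\le CM^{-2} \label{Y}
\end{equation}
for every $t$ in the first waiting interval of any cycle.

\textbf{Step 5}: \emph{One cycle.} Let $H$ be $H_\phi$ or $H_{\widetilde\phi}$, and let $N'=M^9\eta$. Lemma \ref{lemma H} gives $\|H\|\le C\eta M$ and $\|H-\pi_{N'}H\|\le C\eta M^{-8}$. Apply Lemma \ref{lemma slow} to $\pi_{N'}H$ and use (\ref{par}). For $t,t'$ in the same waiting interval we find
\begin{equation}
\|J_t(H)-J_{t'}(H)\|_{L^2(\PP)}\le C\eta M^{-8}+C\tau N'M\cdot\eta M\le C\eta M^{-8}. \label{Hslow}
\end{equation}
Similarly $\|H-P_hH\|\le C\eta M^{-8}+ChN'\eta M\le C\eta M^{-8}$. So the error in Lemma \ref{lemma perm} is at most $C\eta M^{-8}$ for the kernel $H$. For the kernels $\phi$ and $\widetilde\phi$ it is at most $CM^{-30}$.

Let $s_0<s_1<s_2<s_3<s_4$ be the endpoints of the four operations of a cycle. We write $\approx$ for equality up to $CM^{-2}/n$ in $L^1(\PP)$. Both $M^{-30}$ and $\tau\eta M^{-8}$ are within this tolerance. By Lemma \ref{lemma perm},
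\[
J_{s_2}(\widetilde\phi)\approx J_{s_1}(\phi),\qquad J_{s_4}(\phi)\approx J_{s_3}(\widetilde\phi).
\]
By (\ref{weak}), (\ref{Hslow}) and Lemma \ref{lemma perm},
\begin{align*}
J_{s_1}(\phi)-J_{s_0}(\phi)&\approx\tau J_{s_1}(H_\phi),\\
J_{s_3}(\widetilde\phi)-J_{s_2}(\widetilde\phi)&\approx\tau J_{s_2}(H_{\widetilde\phi})\approx\tau J_{s_1}(H_{\widetilde\phi}\circ g).
\end{align*}
Add these relations and use (\ref{echo}) and $\tau\eta\gamma=a/n$:
\[
J_{s_4}(\phi)-J_{s_0}(\phi)\approx\frac{ia}nJ_{s_1}(\chi)J_{s_1}(\phi)\approx\frac{ia}nYJ_{s_0}(\phi).
\]
The last step uses the Cauchy--Schwarz inequality, (\ref{Y}), and $\|J_{s_1}(\phi)-J_{s_0}(\phi)\|_{L^2(\PP)}\le C\tau\eta M\le CM^{-18}$. Since $\E[Y^2|J_{s_0}(\phi)|]\le C$, we conclude that
\[
J_{s_4}(\phi)\approx e^{iaY/n}J_{s_0}(\phi).
\]

\textbf{Step 6}: \emph{Summation.} The factor $e^{iaY/n}$ has modulus one, so the errors of the $n$ cycles add up to at most $CM^{-2}$. By (\ref{load}) and Lemma \ref{lemma perm}, the value of $J(\phi)$ before the first cycle is within $CM^{-2}$ of $J_s(\zeta)$. For the same reason, its value after the last cycle is within $CM^{-2}$ of $J_{s+T_*}(\zeta)$. The lemma follows.
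\end{proof}

\subsection{Construction of the stirring field}

Let
\[
\ell_j=e^{-j^3},\qquad M_j=\ell_j/\ell_{j+1}=e^{3j^2+3j+1},\qquad R_j=M_j^{10}\ell_j.
\]
Let $\zeta_j$ be the mode of the disc $\Delta_j$ with center $(R_j/2,0)$ and radius $\ell_j$. We have $R_{j+1}/R_j\to0$. For all large $j$, therefore, $\Delta_j$ is disjoint from $[-2R_{j+1},2R_{j+1}]^2$, and Lemma \ref{lemma gate} applies to $\ell_j,M_j,\zeta_j,\zeta_{j+1}$. It provides a field $V_j$ of duration $T_j$. Put
\[
t_j=\sum_{l\ge j}T_l\le2\ell_jM_j^{-23}.
\]
For $j\ge j_0$, apply $V_j$ on $(t_{j+1},t_j)$. Set $v=0$ at all other times.

Every point other than $(0,0)$ has a neighborhood meeting only finitely many of the supports, so $v$ is smooth there. On the support of the $j$-th piece we have $r\le4R_j$, and hence
\[
|v|+r|\nabla v|\le4M_j^{C_2+10}=e^{O(j^2)},\qquad\log(1/r)\ge j^3-O(j^2).
\]
This proves (\ref{size}), with constants independent of $j_0$. We take $j_0$ so large that $4R_{j_0}<\min(r_0,T)$. Part (i) now follows from Section \ref{sec exist}.

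\begin{remark}\label{linear}
Suppose that the term $I_2(H_\phi)$ is removed from (\ref{weak}), and let $\Phi_{s,t}$ be the flow of $v$. Then $J_t(\phi)=J_s(\phi\circ\Phi_{s,t})$ for $0<s<t$ and smooth $\phi$. For $s\le t_j\le t$, the function $\phi\circ\Phi_{s,t}$ does not depend on $s$ outside $[-2R_j,2R_j]^2$. So it has an $L^2$ limit $\phi^t$ as $s\to0$, and $J_t(\phi)=J_0(\phi^t)$. The linear equation is thus deterministic.
\end{remark}

\subsection{Proof of part (ii)}

Fix a white noise solution and put $y_j=J_{t_j}(\im\zeta_j)$.

\textbf{Step 1}: \emph{The solution follows the chain.} Let $j_0\le j\le l<n$. On $[t_n,t_{l+1}]$ the field $v$ vanishes in $\Delta_l$. By (\ref{cut}) and Lemma \ref{lemma slow},
\[
\|J_{t_{l+1}}(\zeta_l)-J_{t_n}(\zeta_l)\|_{L^2(\PP)}\le CM_l^{-2}+Ct_{l+1}M_l^5/\ell_l\le CM_l^{-2}.
\]
Together with Lemma \ref{lemma gate}, this shows that
\[
\xi_l=\big|y_l-\im\big(e^{iay_{l+1}}J_{t_n}(\zeta_l)\big)\big|
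\]
has $L^1$ norm at most $CM_l^{-2}$. Its $L^3$ norm is at most $C$, so by interpolation its $L^2$ norm is at most $CM_l^{-1/2}$.

The discs are disjoint. Under $\mu$, therefore, the variables $Z_l=I_1(\zeta_l)$, $j\le l<n$, and $Y=I_1(\im\zeta_n)$ are as in Lemma \ref{lemma chain}. Let $F_{j,n}=\Psi_{j,n}(Y)$ be the resulting function on $B$. By (\ref{chain}),
\[
|y_l-F_{l,n}(\omega_{t_n})|\le\xi_l+a|J_{t_n}(\zeta_l)|\,|y_{l+1}-F_{l+1,n}(\omega_{t_n})|,
\]
and $y_n=F_{n,n}(\omega_{t_n})$. A product of $p$ distinct factors $|J_{t_n}(\zeta_l)|$ has $L^2$ norm at most $\sqrt A\,2^{p/2}$. Iterating and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}
\E|y_j-F_{j,n}(\omega_{t_n})|\le\epsilon_j:=C\sum_{l\ge j}M_l^{-1/2}(\sqrt2\,a)^{l-j}. \label{track}
\end{equation}
This bound is independent of $n$, and $\epsilon_j\to0$.

\textbf{Step 2}: \emph{The outcome cannot be predicted.} We claim that, for every Borel function $\Gamma:B\to\mathbb{R}$ and every $s\in(0,1)$,
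\begin{equation}
\PP\big(|y_j-\Gamma(\omega_0)|\le s\big)\le\epsilon_j/s+Cs^{1/4}. \label{unpred}
\end{equation}
Choose a continuous function $\Gamma'$ of finitely many Fourier coefficients with $\mu(|\Gamma-\Gamma'|>s)\le s$. By continuity of the paths, $\Gamma'(\omega_{t_n})\to\Gamma'(\omega_0)$ almost surely. Define
\[
\Gamma_n(\omega)=\Gamma'\big(\omega-I_1(\im\zeta_n)\im\zeta_n\big).
\]
Each Fourier coefficient of $\im\zeta_n$ tends to zero, so $\Gamma_n\to\Gamma'$ in $\mu$-measure. Using (\ref{track}) and the bound on the one-time laws, we get
\[
\PP\big(|y_j-\Gamma(\omega_0)|\le s\big)\le\epsilon_j/s+As+A\limsup_{n\to\infty}\mu\big(|F_{j,n}-\Gamma_n|\le5s\big).
\]
Under $\mu$, the variable $Y=I_1(\im\zeta_n)$ is independent of $(\Gamma_n,Z_j,\dots,Z_{n-1})$. Condition on the latter variables and introduce an independent copy $Y'$ of $Y$. The Cauchy--Schwarz inequality and Lemma \ref{lemma chain} give
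\[
\mu\big(|F_{j,n}-\Gamma_n|\le5s\big)^2\le\PP\big(|\Psi_{j,n}(Y)-\Psi_{j,n}(Y')|\le10s\big)\le C\sqrt s.
\]
This proves (\ref{unpred}).

\textbf{Step 3}: \emph{Absence of atoms.} Let $p(\omega_0)$ be the largest mass of an atom of the conditional law of $(\omega_s)_{s\le t}$, with $p=0$ if there is none. If $t_j\le t$, then $y_j$ is a function of this path. So, where $p>0$, the conditional law of $y_j$ has an atom of mass at least $p$.

Let $\Gamma(\omega_0)$ be the leftmost among the heaviest atoms of the conditional law of $y_j$, or zero if there is no atom. By (\ref{unpred}),
\[
\E\,p(\omega_0)\le\PP(y_j=\Gamma(\omega_0))\le\epsilon_j/s+Cs^{1/4}.
\]
Let $j\to\infty$ and then $s\to0$. We find $p(\omega_0)=0$ almost surely, which is (ii).

\subsection{Proof of part (iii)}

Take a solution as in (i). Let $X$ be a random variable with $|X|\le1$ and $\E[X\mid\omega_0]=0$. Define $\rho^X_t$ by
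\[
\rho_t^X(\omega_t)=\E\big[\rho_0(\omega_0)(1+X)\mid\omega_t\big].
\]
A jointly measurable version is obtained as a limit of conditional expectations along finite partitions generating the Borel $\sigma$-field of $B$. We have $\rho^X\ge0$ and $\rho_0^X=\rho_0$. Since $\omega_t$ has law $\mu$, Jensen's inequality gives
\[
\int\rho_t^X\log\rho_t^X\,d\mu\le\int2\rho_0\log^+(2\rho_0)\,d\mu<\infty .
\]
If $\rho_0$ is bounded, then $\rho^X\le2\|\rho_0\|_\infty$.

For a test function $F$, (\ref{weak}) and the chain rule give
\[
-F(0,\omega_0)=\int_0^T\big(\partial_sF+\langle b_v,DF\rangle\big)(s,\omega_s)\,ds .
\]
Multiply by $\rho_0(\omega_0)(1+X)$ and take expectations. Fubini's theorem applies by Young's inequality, because this weight is in LlogL and the drift is exponentially integrable. Thus $\rho^X$ is a solution of (\ref{cont}) of class LlogL.

The path on $[0,t]$ is determined by its Fourier coefficients at rational times. By (ii), there are therefore a rational $s<t$ and a real trigonometric polynomial $\phi$ such that $U=\arctan\langle\omega_s,\phi\rangle$ satisfies $\E[\rho_0(\omega_0)\operatorname{Var}(U\mid\omega_0)]>0$. Take $X=\frac14(U-\E[U\mid\omega_0])$. For $\lambda,\lambda'\in[-1,1]$,
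\[
\int_B\arctan\langle\omega,\phi\rangle\,\big(\rho_s^{\lambda X}-\rho_s^{\lambda'X}\big)d\mu=\frac{\lambda-\lambda'}4\,\E\big[\rho_0(\omega_0)\operatorname{Var}(U\mid\omega_0)\big].
\]
With $X$ fixed, the left side is continuous in the time variable. Hence, for $\lambda\ne\lambda'$, the two solutions differ on a time interval contained in $[0,t]$. This completes the proof of Theorem \ref{main}.

\end{document}
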